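# Closest approach and pair creation of vortices in the fast collision of Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically what happens to the phase singularities when two harmonically trapped two-dimensional condensates, each carrying a unit vortex, collide at high speed. The results hold for the full Gross-Pitaevskii equation at any fixed repulsive coupling $g$, provided the initial displacement $D$ is large. For equal charges and $g>5\pi/19$, no doubly charged vortex forms, whatever the relative phase. In the symmetric collision the two central vortices rebound at a distance asymptotic to $\sqrt\Gamma/D$, where $\Gamma$ is given explicitly by moments of the vortex profile. Exact merging does occur at a specially tuned weak coupling. For opposite charges, the event at the centre of the mirror-symmetric collision is the creation of a vortex pair, whose trajectory we obtain.

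## 1. Introduction

A vortex in a Bose-Einstein condensate (BEC) can be detected through the dislocation it produces in an interference pattern [1–3]. Interference can also generate vortices when the atoms interact [4, 5]. Yang, Henning and Benedict [6] simulated the in-trap collision of two clouds that each contain a vortex. They identified a linear regime, in which the centre-of-mass energy dominates the interaction energy. In this regime they reported that the cores pass through each other along the collision axis. Equal charges appeared to form a doubly charged vortex briefly, and opposite charges to annihilate into a curved soliton.

Analytical vortex trajectories are known for ideal condensates [7, 8], with variational corrections for weak interactions [7], and displaced vortex beams have been studied in linear optics [9]. For interacting wave packets there are nonlinear superposition principles [10, 11], which say that the packets do not affect each other at leading order. Perturbation theory for fast two-dimensional (2D) collisions has also been developed [12]. These results do not decide whether the vortices merge. At full overlap the superposed clouds have whole lines of zeros, which the interaction breaks up. As we shall see, merging is decided only at fifth order in the inverse speed. To our knowledge this problem has not been solved before.

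In units of the radial oscillator, the 2D Gross-Pitaevskii (GP) equation is

$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12r^2\psi+g|\psi|^2\psi. \tag{1}$$

Each cloud has unit norm, and $g=2\sqrt{2\pi}N_ca_s/a_z>0$ for $N_c$ atoms per cloud, scattering length $a_s$ and axial oscillator length $a_z$. The lowest state of unit winding number is $\phi=(x+iy)F(r)$, where $F$ is unique, positive, smooth and rapidly decreasing [13]. We write $f=rF$, $n=f^2$ and $a=F(0)$. Then

$$h\phi=0,\qquad h=-\tfrac12\Delta+U,\qquad U=\tfrac12r^2+gn-\mu,$$

and $F=a(1-\mu r^2/4+\dots)$. The clouds are released from rest:

$$\psi|_{t=0}=e^{-i\theta/2}\phi(x-D,y)+e^{i\theta/2}\phi(-x-D,\mp y),\qquad|\theta|\le\pi. \tag{2}$$

The upper sign gives equal charges and the lower sign opposite charges. For $\theta=0$ the state has inversion or mirror symmetry respectively.

We will show that the encounter of equal charges is governed by the number

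$$\Gamma=-1+\frac g{m_0}\Big(\frac76m_0m_4-\frac16m_1m_3+\frac9{10}m_{-1}m_5\Big),\qquad m_k=-\int_0^\infty r^k(F^2)'\,dr. \tag{3}$$

Section 2 constructs the solution to all orders in $1/D$ and describes the deformation of one vortex state. Section 3 treats the encounter of equal and of opposite charges. The last section compares the results with Ref. [6].

## 2. Evolution of a single vortex state during the collision

### 2.1. Expansion in the linear regime

Put $\epsilon=1/D$ and $\tau=D(t-\pi/2)$. An isolated cloud moves rigidly [14], with position $X=-D\sin\epsilon\tau$ and momentum $P=-D\cos\epsilon\tau$. Following the method of multiphase geometric optics [15], we write

$$\psi=e^{-i\mu t-iXP/2}\Psi,\qquad\Psi=\sum_{l\ \rm odd}A_l(x,y,\tau)e^{-il\chi},\qquad\chi=-Px+\theta/2.$$

Equation (1) is satisfied if

$$i(D\partial_\tau+lP\partial_x)A_l=\Big[\frac{l^2-1}2P^2-\frac\Delta2+\frac{r^2+X^2}2-lXx-\mu\Big]A_l+g\sum_{l_1-l_2+l_3=l}A_{l_1}\bar A_{l_2}A_{l_3}. \tag{4}$$

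The envelopes do not depend on $\theta$, and $A_{-l}(x,y)=A_l(-x,\mp y)$. In the frame of the first cloud we set $u(x,y,\tau)=A_1(x+X,y,\tau)$.

We solve (4) in powers of $\epsilon$, starting from $u=\phi$, with corrections that vanish as $\tau\to-\infty$. Each order of $u$ follows from earlier orders by the integration $I=\int_{-\infty}^\tau d\tau$. For $|l|\ge3$ each order follows by division by $(l^2-1)/2$, and $A_l=O(\epsilon^{|l|-1})$. Every source term contains an earlier correction or a product of both clouds. By induction, on $\tau\le\ell$ for any fixed $\ell$, every correction and all its derivatives decay faster than any power of $|\tau|+r$.

This series is asymptotic to the true solution. To see this, truncate it and switch the corrections on smoothly between $\tau=-2\sqrt D$ and $-\sqrt D$. The resulting function $\psi_a$ satisfies (2) exactly. By Taylor's formula and the rapid decay, it solves (1) with a residual $O(\epsilon^N)$ in the norm

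$$\|w\|_k=\sum_{|\alpha|+|\alpha'|\le k}\|(\epsilon\mathbf r)^\alpha(\epsilon\nabla)^{\alpha'}w\|_{L^2},\qquad k\ge2,$$

where $N$ is as large as we wish. In this norm the oscillator propagator and multiplication by $\psi_a$ are bounded uniformly in $\epsilon$, and $\|ww'\|_k\le C\epsilon^{-1}\|w\|_k\|w'\|_k$. Therefore $w=\psi-\psi_a$ obeys

$$\|w(t)\|_k\le C\epsilon^N+C\int_0^t\big(\|w\|_k+\epsilon^{-2}\|w\|_k^3\big)\,dt'.$$

Gronwall's inequality and continuity give $\|w\|_k=O(\epsilon^N)$ up to $t=\pi/2+\ell\epsilon$. Since $N$ and $k$ are arbitrary, Sobolev embedding and (1) show that the expansion holds pointwise and may be differentiated in space and time. The estimates are uniform in $\theta$ and for bounded $g\ge0$. Here we use that $\phi$ depends continuously on $g$, by uniqueness, compactness and elliptic regularity.

Equation (4) is unchanged by complex conjugation combined with $y\to-y$ and $\epsilon\to-\epsilon$. Hence, order by order,

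$$\bar A_l(x,-y,\tau;\epsilon)=A_l(x,y,\tau;-\epsilon). \tag{5}$$

### 2.2. Deformation of the cloud

Write $A=A_1$, $B=A_{-1}$ and $\Lambda_\pm=\partial_\tau\mp3\partial_x$. The third harmonics are

$$A_{\pm3}=-\frac{g\epsilon^2}4\Big[1-\frac{i\epsilon}4\Lambda_\pm-\frac{\epsilon^2}8\Delta\Big]^{-1}\big(A_{\pm1}^2\bar A_{\mp1}\big)+\dots, \tag{6}$$

where the inverse stands for its power series. The omitted terms of order $\epsilon^4$ are multiples of the two cubic sources or their conjugates. Those of order $\epsilon^5$ contain at most one derivative. The third harmonics act back on $A$ through $2g\bar ABA_3+gB^2\bar A_{-3}$.

Thus $i\partial_\tau u=\epsilon(h+V)u+O(\epsilon^4)$, with the real potential

$$V=g(|u|^2-n)+2g|B|^2-\epsilon^2g^2\big(\tfrac12|u|^2|B|^2+\tfrac14|B|^4\big). \tag{7}$$

In this frame $B=u(-x-2X,\mp y)$. The potential expands as $V_0+\epsilon^2V_2+\epsilon^3V_3+\dots$, with $V_0=2g\nu$ and $\nu=n(x-2\tau,y)$.

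We remove the phase by setting $u=e^{-iS}v$, where $S=\epsilon I(V+\frac12|\nabla S|^2)$. Then

$$\partial_\tau v=-i\epsilon hv+\epsilon M_Sv-i\epsilon^4R_3-i\epsilon^5R_4+O(\epsilon^6). \tag{8}$$

Here $R_3$ and $R_4$ are the remaining back-action terms, evaluated in section 3.2. With repeated indices summed, we define

$$M_Q=\nabla Q\cdot\nabla+\tfrac12\Delta Q,$$

$$L_Q=[M_Q,h]=Q_{ik}\partial_i\partial_k+\nabla\Delta Q\cdot\nabla+\tfrac14\Delta^2Q+\nabla Q\cdot\nabla U.$$

These operators satisfy $h(Q\phi)=-M_Q\phi$ and $hM_Q\phi=-L_Q\phi$.

Let $N_0=n$ and $N_{k+1}(x,y)=\int_x^\infty N_k\,dx'$, so that

$$G_k:=I^kV_0=2^{1-k}gN_k(x-2\tau,y).$$

Expanding $v=\phi+\sum_{k\ge2}\epsilon^kv_k$ and $|u|^2=n+\sum_{k\ge2}\epsilon^k\rho_k$, we find

$$v_2=M_{G_2}\phi,\quad v_3=iL_{G_3}\phi,\quad\rho_2=\nabla\cdot(n\nabla G_2),\quad\rho_3=-2\partial_i(G_{3,ik}j_k), \tag{9}$$

where $\mathbf j=F^2(-y,x)$ is the vortex current.

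For a radial function $q$ one has $\int_0^\infty r\Delta q\,dr=0$, and $\int_0^\infty r^k\Delta q\,dr=(k-1)^2\int_0^\infty r^{k-2}q\,dr$ for $k\ge2$. Also $\int_0^\infty\Delta n\,dr=m_1$ and $\int_0^\infty\Delta^2n\,dr=-9m_{-1}$. These identities give the following values at the origin, together with $\Delta^3N_4=0$.

| $k$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $N_k$ | $0$ | $m_3/3$ | $m_4/4$ | $m_5/10$ | |
| $\Delta N_k$ | $4m_0$ | $m_1$ | $0$ | $m_3/6$ | $m_4/6$ |
| $\Delta^2N_k$ | | $-9m_{-1}$ | $0$ | $m_1/2$ | $0$ |

The other derivatives we need follow from $\partial_xN_{k+1}=-N_k$. Note that $m_0=a^2$, and that normalization gives $m_4=2/\pi$.

## 3. Encounter of the two vortex states

### 3.1. Equal charges

By a vortex we mean a zero of the full wave function $\psi$. Let $\beta=ga^2/2$.

**Result 1.** *Fix $g>0$ and $\ell>0$. There are $c,c'>0$ such that the following holds for all sufficiently large $D$.*

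*(a) Let $\theta=0$. There is a time $t_*=\pi/2+gm_3/(6D^3)+O(D^{-5})$ such that, for $|t-t_*|\le c'D^{-2}$, the zeros in the rectangle $|x|\le c/D$, $|y|\le c$ are exactly one pair $\pm(x,y)$. They satisfy*

$$\Big(y+\frac{iD^2x}{\sqrt\beta}\Big)^2=\lambda\big[1+O(D^{-1}+|\lambda|)\big],\qquad\lambda=\lambda_0-\frac{2iD^2(t-t_*)}{\sqrt\beta}, \tag{10}$$

*where $\lambda_0=\Gamma/(4D^2)+O(D^{-4})$ is real. Each has charge $+1$ if $\lambda\ne0$. If $\lambda=0$ they coincide and form a vortex of charge $2$.*

*(b) The smallest distance between them is*

$$d_{\min}=\big[1+O(D^{-1})\big]\times\begin{cases}\sqrt\Gamma/D,&\Gamma>0,\\[2pt]\sqrt{\beta|\Gamma|}/D^3,&\Gamma<0.\end{cases} \tag{11}$$

*(c) For any $\theta$, a multiply charged vortex occurs in $r\le\ell$, $|t-\pi/2|\le\ell/D$ only if $\theta=0$ and $\lambda_0=0$.*

*(d) One has $\Gamma\ge19g/(5\pi)-1$, so no such vortex occurs if $g>5\pi/19$. On the other hand, for each large $D$ there is a coupling in $(0,1)$ at which one does occur.*

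**Reduction to the central fringe.** Take $\theta=0$ and regard $\Psi$ as a function of $(\chi,y,\tau)$, with $x=\epsilon\chi/\cos\epsilon\tau$. It is exactly even in $(\chi,y)$. By (5) and $A_{-l}(\mathbf r)=A_l(-\mathbf r)$, its real part expands in even powers of $\epsilon$ and its imaginary part in odd powers. With $F$ evaluated at $\varrho=\sqrt{\tau^2+y^2}$,

$$\tfrac12\Psi=\big[1-i\epsilon gN_1(-\tau,y)\big]F(\tau\cos\chi+y\sin\chi)-i\epsilon\chi\Big[F\sin\chi-\frac{\tau F'}\varrho(y\cos\chi-\tau\sin\chi)\Big]+O(\epsilon^2).$$

Near the origin, the implicit function theorem solves $\mathrm{Re}\,\Psi=0$ as

$$\tau=\sigma(\chi,y)=-y\tan\chi+O(\epsilon^2).$$

At the origin $v_2=-agm_3/6$. Therefore

$$\tau_*:=\sigma(0,0)=\tau_2\epsilon^2+O(\epsilon^4),\qquad\tau_2=gm_3/6,$$

which defines $t_*$.

Let $J(\chi,y)$ be the value of $\mathrm{Im}\,\Psi/(2a\epsilon)$ on the surface $\tau=\sigma$. Then

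$$J=-\chi\sin\chi\,f'(|y|/\cos\chi)/a+\epsilon^2J_2(\chi,y)+O(\epsilon^4).$$

On $\chi=0$ only the parts of $A_1$ and $A_3$ that are even in $y$ contribute to $J_2$. Through order $\epsilon^3$, (6) gives

$$A_3=-\tfrac14g\epsilon^2\big[A^2\bar B-i\epsilon(AA_x\bar B+A^2\bar B_x)\big].$$

At $x=\tau=0$ the first term is odd in $y$ to this order, and the second vanishes. Only $v_3$ remains. On $x=0$ we have $\partial_yN_2=-yn$ and $\Delta N_2=-yn'$, so (9) yields

$$J_2(0,y)=\frac g{4a}\,y\,(2nF'+n'F)=\beta y^2+O(y^4).$$

This too vanishes at the origin. In section 3.2 we show that

$$J(0,0)=Y\epsilon^4+O(\epsilon^6),\qquad Y=-\tfrac18ga^2\Gamma. \tag{12}$$

**Trajectories.** By these expansions and evenness, a zero in the rectangle has $|\chi|\le C\epsilon(|y|+\epsilon)$. Put $\zeta=y+i\chi/(\epsilon\sqrt\beta)$, which is therefore small, and define

$$\Phi(\zeta)=\frac{J-J(0,0)}{\beta\epsilon^2}-\frac{2i(\sigma-\tau_*)}{\sqrt\beta\,\epsilon}.$$

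The zeros of $\psi$ are the solutions of $\Phi=\lambda$, with $\lambda_0=-J(0,0)/(\beta\epsilon^2)$.

The expansions give $\Phi=\zeta^2+E(\zeta)$, where $E$ is even, $E(0)=0$ and $|\nabla E|\le C(\epsilon+|\zeta|^2)|\zeta|$. As a function of $\zeta^2$, $E$ thus has Lipschitz constant $O(\epsilon+|\zeta|^2)$. The contraction principle gives exactly one value of $\zeta^2$, and it obeys (10).

Up to positive rescalings and a shear, the map $(x,y)\mapsto\Psi$ is $\zeta\mapsto\Phi-\lambda$ with the real and imaginary parts exchanged on both sides. The two maps therefore have the same local degrees. This proves (a).

If $\Gamma>0$, then $y^2=(|\zeta^2|+\mathrm{Re}\,\zeta^2)/2\ge\lambda_0(1-O(\epsilon))$. This value is reached at $t_*$, where $x$ is negligible. If $\Gamma<0$, then $r^2\ge\beta\epsilon^4|\zeta|^2\ge\beta\epsilon^4|\lambda_0|(1-O(\epsilon))$. This value is reached when $\zeta^2$ crosses the negative real axis. This proves (b).

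**Other positions and phases.** If $\nabla\psi\ne0$ at an isolated zero, one real component of $\psi$ vanishes only twice on a small surrounding circle. The charge is then $0$ or $\pm1$. A multiple charge thus requires $\psi=\nabla\psi=0$.

The conditions $\Psi=\epsilon\partial_x\Psi=0$ force $A,B=O(\epsilon)$. Hence $(x,y,\tau)=\epsilon(x',y',\tau')$ with bounded primed variables. In these variables, with all derivatives,

$$\frac\Psi{2a\epsilon}\to\tau'\cos\chi-i(x'+iy')\sin\chi,\qquad\chi=x'+\theta/2.$$

The limit and its spatial gradient vanish together only at $x'=y'=\tau'=\theta=0$.

Near that point consider the map

$$(x',y',\theta)\mapsto(\mathrm{Re}\,\partial_{y'}\Psi,\ \partial_{x'}\Psi)/(2a\epsilon).$$

Its limiting linear part is $\big(x'+\theta/2,\ y'-i(2x'+\theta/2)\big)$, which is invertible. The map is therefore injective on a fixed neighbourhood for all small $\tau'$ and $\epsilon$. By inversion symmetry it vanishes exactly at $(0,0,0)$. A multiple charge thus needs $\theta=0$ and $\mathbf r=0$, and (c) follows from (a).

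**The sign of $\Gamma$.** The profile obeys $(r^3F')'=2r^3UF$. Suppose $F'>0$ on a maximal interval, which is bounded because $F$ decays. Then $U$ is strictly increasing there, so $r^3F'$ cannot first rise and then fall. But $r^3F'$ is positive inside the interval and zero at both ends. This contradiction shows that $F'\le0$.

The $m_k$ are therefore moments of a positive measure, and Hölder's inequality gives

$$m_1m_3\le m_0m_4\le m_{-1}m_5.$$

It follows that $\Gamma\ge-1+\frac{19}{10}gm_4=-1+19g/(5\pi)$.

Finally, $\Gamma\to-1$ as $g\to0$. For large $D$, $\lambda_0$ is thus negative at some fixed small $g$ and positive at $g=1$. It is continuous in $g$, so it vanishes in between. This proves (d).

### 3.2. The amplitude at the trap centre

It remains to derive (12). The laboratory origin lies at $x=-X$ in the moving frame. At $\tau=0$ one has $v_3(0)=0$, because $\Delta N_2(0)=0$. The harmonics with $|l|\ge5$ contribute $O(\epsilon^6)$, and the factor $e^{-iS}$ changes $J(0,0)$ only by a relative $O(\epsilon^2)$. Hence

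$$aY=\mathrm{Im}\big[v_5+\tau_2(\partial_\tau+\partial_x)v_3\big]_{\mathbf r=0,\,\tau=0}+\lim_{\epsilon\to0}\epsilon^{-5}\,\mathrm{Im}\,A_3(0,0,\tau_*).$$

Iterating (8) gives

$$v_5=v_5^{(2)}-iI^5h^4(V_0\phi)+iI^3L_{V_2}\phi+I^2M_{V_3}\phi-I^2hR_3-iIR_4,$$

where the part quadratic in $V_0$ is

$$v_5^{(2)}=i\big[I^2(L_{G_1}M_{G_2}+M_{G_1}L_{G_2})+IM_{G_1}L_{G_3}+\tfrac12I^3L_{|\nabla G_1|^2}\big]\phi.$$

At the origin, $V_2$ and $V_3$ contribute

$$I^3\partial_x\Delta V_2+I^2\partial_yV_3 \tag{13}$$

to $Y$. We use $\xi=-2\tau$, so that at $\tau=0$

$$I^k=\frac{2^{-k}}{(k-1)!}\int_0^\infty d\xi\,\xi^{k-1}.$$

There are seven contributions.

**(i) Second order in $V_0$, and the time delay.** At the origin, $v_5^{(2)}$ is a differential operator applied to $\phi$, from which the terms containing $U$ drop out. We can find its symbol from the auxiliary problem

$$\phi=e^{i\mathbf q\cdot\mathbf r},\qquad h=-\tfrac12(\Delta+q^2),\qquad V=V_0,\qquad R_3=R_4=0.$$

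This is stationary scattering by the radial potential $2gn$, with wave vector $\mathbf K=\mathbf q-2D\mathbf e_x$. By uniqueness of the recursion, $u=e^{i\mathbf q\cdot\mathbf r}b(x-2\tau,y)$, where $b=\sum_k(iK)^{-k}b_k$ is the eikonal series [16]. It is defined by $b_0=1$ and

$$b_{k+1}(\mathbf r)=\int_{-\infty}^0\big[(2gn-\tfrac12\Delta)b_k\big](\mathbf r+s\mathbf K/K)\,ds.$$

By rotational symmetry, $\log b(0)=\sum_kc_k(iK)^{-k}$, with real $c_k$ that do not depend on the direction of $\mathbf K$.

We claim that $c_2=c_4=0$. For $\mathbf q=0$ we have $|b(0)|=1+\epsilon^2v_2+\epsilon^4v_4+O(\epsilon^6)$, with $v_2=\frac12\Delta G_2=0$ and

$$v_4=-\tfrac18\Delta^3G_4+I\big(\tfrac12\nabla G_1\cdot\nabla\Delta G_2+\tfrac14\Delta G_1\Delta G_2\big)+\tfrac14I^2\Delta|\nabla G_1|^2.$$

Let $p(\xi)=\partial_y^2N_1(\xi,0)$. On the axis, $\xi p'=-n'$, $\Delta N_2=-\xi p$ and $\Delta N_1=(\xi p)'$. After integration by parts, the three terms of $v_4$ are

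$$0,\qquad-\frac{g^2}8\int_0^\infty\xi pn'\,d\xi,\qquad\frac{g^2}8\int_0^\infty\xi p^2\,d\xi.$$

They sum to zero because $\int\xi p^2=-\int\xi^2pp'=\int\xi pn'$. This proves the claim.

The term of order $\epsilon^{k+l}$ in $K^{-k}$ has degree $l$ in $\mathbf q$. Since $S$ does not depend on $\mathbf q$, the $\epsilon^5$ term of $\log v(0)=iS(0)+\log b(0)$ is even in $\mathbf q$. The odd part of $v_5(0)$ is therefore $v_2(0)v_3(0)$, which is quadratic in $V_0$. The vortex state is odd, so only this part acts on it:

$$v_5^{(2)}(0)=-i\tau_2\big(G_{3,ik}\phi_{xik}+\tfrac14a\Delta^2G_3\big).$$

On the other hand, (9) gives

$$(\partial_\tau+\partial_x)v_3=i\big[G_{3,ik}\phi_{xik}+\tfrac14a\Delta^2G_3-a(\Delta G_3)_{xx}\big].$$

Together these contribute

$$Y_1=-\tau_2(\Delta G_3)_{xx}=-\tfrac1{24}g^2m_1m_3.$$

**(ii) First order in $V_0$.** For $Q$ even in $y$, rotational symmetry makes $h^4(Q\phi)(0)$ a linear combination of $(\Delta^kQ)_x$ with $0\le k\le3$. For $Q=G_5$ the terms $k=2,3$ vanish. We need the other two coefficients.

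For $Q=x$ we have $h^2(x\phi)=U_x\phi$, so the value is $ag(\Delta n)_{xx}$.

For $Q=xr^2$, counting dimensions shows that the value is a combination of $a\mu^2$ and $aU_{xx}=a(1+2gm_0)$. The first coefficient is zero, because the fourfold commutator of $\Delta$ with a cubic vanishes. The second is fixed by the ideal gas. There the angular average of $xr^2\phi$ is $a(\mathcal L_2-2\mathcal L_1+\mathcal L_0)e^{-r^2/2}$, with Laguerre polynomials $\mathcal L_k(r^2)$. The three terms have $h$-eigenvalues $3,1,-1$, so the value is $80a$. Since $(\Delta Q)_x=8$, the coefficient of $(\Delta Q)_x$ is $10a(1+2gm_0)$.

Hence

$$Y_2=-\tfrac1{16}g^2(\Delta n)_{xx}N_{5,x}+\tfrac5{48}gm_4(1+2gm_0).$$

**(iii) Acceleration by the trap.** Since $X=-\tau+\epsilon^2\tau^3/6+\dots$, the potential $V_2$ contains $\frac23g\tau^3\nu_x$. By (13),

$$Y_3=-\frac g{192}\int_0^\infty\xi^5(\Delta n)''\,d\xi=-\tfrac5{48}gm_4.$$

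**(iv) Deformation of the same cloud.** Let $Q$, $W$ and $w_2$ be even in $y$, and let $w_1$ be odd. At the origin,

$$T(Q,W):=\partial_x\Delta\nabla\cdot(Q\nabla W)=\partial_x\big[(\Delta Q)_xW_x+2Q_{xx}W_{xx}+2Q_{yy}W_{yy}+3Q_x(\Delta W)_x+\Delta Q\,\Delta W+Q\Delta^2W\big],$$

$$T'(W,\mathbf w):=\partial_y\partial_i(W_{ik}w_k)=(\Delta W)_xw_{1,y}+(\Delta W)_{yy}w_2+W_{xx}w_{1,xy}+W_{xyy}(w_{1,y}+w_{2,x})+W_{yy}w_{2,yy}.$$

The table gives

$$T(n,N_5)=(\Delta n)_{xx}N_{5,x}-\tfrac73m_0m_4,\qquad T'(N_5,\mathbf j)=\tfrac16m_0m_4.$$

The first term of (7) supplies $g\rho_2$ to $V_2$ and $g\rho_3$ to $V_3$. Thus

$$Y_4=\frac{g^2}{16}T-\frac{g^2}8T'=\tfrac1{16}g^2(\Delta n)_{xx}N_{5,x}-\tfrac16g^2m_0m_4.$$

**(v) Deformation of the other cloud.** Put $\check N_k(x,y)=N_k(-x,y)$. The second term of (7) supplies $g^2\nabla\cdot(\nu\nabla\check N_2)$ to $V_2$ and $-g^2\partial_i[\check N_{3,ik}j_k(x-2\tau,y)]$ to $V_3$.

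Let $\mathbf w=\int_x^\infty(x'-x)\,\mathbf j\,dx'$. At the origin $w_2=m_3/3$ and $w_{1,xy}=-w_{2,yy}=m_1$. Then

$$T(N_3,\check N_2)=\big(1-1+3+\tfrac12\big)\frac{m_1m_3}3-3m_0m_4-\tfrac9{10}m_{-1}m_5,$$

$$T'(\check N_3,\mathbf w)=\big(-\tfrac12+1+\tfrac12\big)\frac{m_1m_3}3.$$

Therefore

$$Y_5=\frac{g^2}8T-\frac{g^2}4T'=g^2\big(\tfrac1{16}m_1m_3-\tfrac38m_0m_4-\tfrac9{80}m_{-1}m_5\big).$$

**(vi) Back-action of the third harmonics.** In the last term of (7), $-\frac12g^2n\nu$ contributes

$$-\tfrac14g^2m_0\int_0^\infty\xi^2n'\,d\xi=\tfrac18g^2m_0m_4.$$

The part $-\frac14g^2\nu^2$ contributes a multiple of $\int_0^\infty\xi\Delta(n^2)\,d\xi=0$.

Next we insert the higher orders of (6) into $2g\bar ABA_3+gB^2\bar A_{-3}$. At leading order in the laboratory frame, $\partial_\tau A=A_x$ and $\partial_\tau B=-B_x$. This gives

$$R_3=ig^2\big(\tfrac12n+\tfrac14\nu\big)\big(\nu\phi_x+B\bar B_x\phi\big),\qquad R_4(0)=\tfrac14g^2\nu B\big(2\bar B_x\phi_x-\tfrac12\nabla\bar B\cdot\nabla\phi\big).$$

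All other terms of $R_4$ contain $\phi$, $\bar\phi$ or a second derivative of $\phi$, and so vanish at the core. Using $B\nabla\bar B=\frac12\nabla\nu-i\mathbf j(x-2\tau,y)$ and writing $n=n(\xi)$, we obtain

$$hR_3(0)=ig^2a\Big[-m_0n+\frac{n^2}{4\xi^2}-\frac{\Delta(n^2)}8-\frac{(n^2)''}{16}\Big],\qquad R_4(0)=g^2a\Big[\frac{3nn'}{16}-\frac{n^2}{8\xi}\Big].$$

In $-I^2hR_3-iIR_4$ the two integrals of $n^2/\xi$ cancel, and the derivative terms integrate to zero. What remains contributes $g^2m_0m_4/16$. Hence

$$Y_6=\tfrac3{16}g^2m_0m_4.$$

**(vii) The third harmonic itself.** At the centre, $A$ and $B$ vanish to the required order. Only three derivatives of

$$A^2\bar B\simeq a^3(\tau+x+iy)^2(\tau-x+iy)$$

survive in (6). The operator of order $\epsilon^3$ in the inverse is $-i\Lambda_+^3/64+i\Lambda_+\Delta/16$. On this cubic, $\Lambda_+^3$ gives $96a^3$ and $\Lambda_+\Delta$ gives $16a^3$. Thus $A_3=iga^3\epsilon^5/8+O(\epsilon^6)$, and

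$$Y_7=\tfrac18gm_0.$$

Adding the seven contributions,

$$Y=\tfrac18gm_0-g^2\big(\tfrac7{48}m_0m_4-\tfrac1{48}m_1m_3+\tfrac9{80}m_{-1}m_5\big)=-\tfrac18gm_0\Gamma.$$

This is (12), and the proof of Result 1 is complete.

### 3.3. Opposite charges

**Result 2.** *Take opposite charges and $\theta=0$. Fix $g>0$, $\ell>0$ and $0<\chi_0<\pi/2$. For large $D$, the zeros in the region $|Dx|\le\chi_0$, $|y|\le\ell$, $|t-\pi/2|\le\ell/D$ form a single curve in space-time:*

$$y=x\tan Dx+O(D^{-2}),\qquad t=t_c+\frac g{D^5}\,\kappa(Dx)\big[1+O(D^{-1})\big]. \tag{14}$$

*Here $t_c=\pi/2+gm_3/(6D^3)+O(D^{-5})$, and*

$$\kappa(\chi)=\tfrac14m_1\chi^2(1+4\tan^2\chi)+\tfrac18(\mu m_3-3m_1)\chi\tan\chi$$

*increases strictly with $|\chi|$. The region therefore contains no vortex before $t_c$. At $t_c$ a pair is created, and the charges $+1$ and $-1$ move out towards negative and positive $x$ respectively.*

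In the variables $(\chi,y,\tau)$, the limit of $\Psi$ is $2\phi(\tau,y)\cos\chi$. It vanishes only at $\tau=y=0$, where its Jacobian in $(\tau,y)$ is positive. The implicit function theorem gives a single curve $\tau(\chi)$, $y(\chi)$. Both functions are even and have expansions in $\epsilon$ that may be differentiated. Near the origin,

$$\Psi\simeq2a\big[(\tau+iy)\cos\chi-ix\sin\chi\big],$$

so $y=\epsilon\chi\tan\chi+O(\epsilon^2)$ and $\tau=O(\epsilon^2)$.

On this curve $A,B=O(\epsilon)$, and the higher harmonics are $O(\epsilon^5)$. A zero therefore has $|A|^2-|B|^2=O(\epsilon^6)$. By mirror symmetry, this difference is twice the part of $|A|^2$ that is odd in $x$. For fixed $\chi\ne0$, division by $2x$ gives

$$\tau\frac{n'}r+\epsilon^2\frac{\rho_2^{\rm odd}}x+\epsilon^3\frac{\rho_3^{\rm odd}}x+C_1\epsilon^2\tau+C_2\epsilon^4=O(\epsilon^5). \tag{15}$$

Here $\rho_2$ and $\rho_3$ are taken at $\tau=0$, and the constants $C_1$, $C_2$ do not depend on $\chi$.

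The odd part of $N_2$ is $-xN_1(0,y)$, and $N_1(0,y)=m_3/3+m_1y^2/2+\dots$. Equation (9) and the table then give

$$\frac{\rho_2^{\rm odd}}x=-\frac g2\,\frac{n'}r\Big[\frac{m_3}3+\frac{m_1}2(x^2+4y^2)+O(r^4)\Big],$$

$$\frac{\rho_3^{\rm odd}}x=\frac{ga^2}4(3m_1-\mu m_3)\,y+O(r^3).$$

Since $n'/r\to2a^2$, equation (15) gives $\tau=\tau_2\epsilon^2+\epsilon^4[\text{const}+g\kappa(\chi)]+O(\epsilon^5)$. The coefficients extend to $\chi=0$ by continuity, and evenness gives

$$\tau'(\chi)=g\epsilon^4\kappa'(\chi)+O(\epsilon^5\chi).$$

To fix the sign, multiply the radial GP equation by $f$ and integrate with measure $dr$. Hardy's inequality $\int_0^\infty f'^2dr\ge m_1/4$ gives

$$\frac{\mu m_3}3\ge\frac12\int_0^\infty f'^2\,dr+\frac{m_1}4\ge\frac{3m_1}8.$$

The second coefficient in $\kappa$ is thus at least $-15m_1/64$. Using $\tan\chi\le\chi\sec^2\chi$, we obtain $\kappa'(\chi)\ge m_1\chi/32$ for $0\le\chi<\pi/2$. This proves (14) and the monotonicity.

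Finally, differentiating $\Psi=0$ along the curve shows that the spatial Jacobian of $\Psi$ has the sign of $-\tau'(\chi)$. This gives the stated charges.

## 4. Conclusion

We have obtained the motion of the phase singularities at the centre of a fast collision between two vortex-carrying condensates, at any fixed repulsive coupling. The results refine and partly correct the picture of the linear regime drawn from simulations in Ref. [6].

Vortices of equal charge make their final approach along the dark fringe, at right angles to the motion of the clouds. By (10), they slip past each other when $\Gamma<0$ and rebound when $\Gamma>0$. A doubly charged vortex requires both exact inversion symmetry and a tuned weak coupling. With the trap and scattering length of Ref. [6], the bound $g=5\pi/19$ corresponds to about 110 atoms per cloud, whereas $10^4$ atoms give $g\approx75$. For such clouds the gap $\sqrt\Gamma/D$ tends to a fixed multiple of the fringe spacing $\pi/D$ as the collision is made faster.

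For opposite charges, the curved dark line near the centre is the track of a newly created pair, which runs along it in a time of order $D^{-5}$. No annihilation takes place in that region.

These statements concern the first collision and are asymptotic in $D$ at fixed $g$. We have not estimated how large $D$ must be. At the displacement $D=7.5$ used in Ref. [6], the collisional phase $gm_3/(3D)$ is still of order one, so a quantitative test needs larger displacements or fewer atoms. The strongly nonlinear regime of small displacement remains open.
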